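\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\OO}{{\bf O}}
\newcommand{\CC}{{\bf C}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\foc}{{\rm foc}}
\newcommand{\hf}{{\rm hyp}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\LL}{\mathfrak L}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\sbs}{\subseteq}
\renewcommand{\labelenumi}{\upshape (\alph{enumi})}

\begin{document}

\title[Focal subgroups and block algebras]{Focal subgroups and the block algebras of $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

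\keywords{Focal subgroup, hyperfocal subgroup, Morita equivalence}
\subjclass[2020]{Primary 20C20; Secondary 16E35}

\begin{abstract}
We prove that the focal quotient of a block of a $p$-solvable group is a derived invariant of the block algebra in characteristic $p$. For $p\ge 5$, we also recover the group algebra of the hyperfocal quotient from the Morita equivalence class.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Puig [P, Theorem 8.2] asserts that, over a complete discrete valuation ring of characteristic zero, every block Morita equivalent to a nilpotent block is nilpotent. Over an algebraically closed field $k$ of characteristic $p$, it is much harder to tell what a block algebra $B$ remembers about fusion in a defect group $D$. It does not remember the whole fusion system (see the introduction of [NS]). Two basic invariants of that system are its focal subgroup $\foc(B)$ and its hyperfocal subgroup $\hf(B)$. The block is nilpotent exactly when $\hf(B)=1$.

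Navarro and Sambale [NS] showed that $kG$ determines $k[G/G']$ and $k[G/\OO^p(G)]$, and that Morita equivalent principal blocks of $p$-solvable groups are isomorphic. This takes care of the focal and hyperfocal quotients of those principal blocks. In Section 3 of [NS] they go on to ask about the fusion system of an arbitrary block of a $p$-solvable group. Their argument for the two quotients depends on the trivial module, and does not apply to other blocks. Even the case $\hf(B)=1$ was settled only very recently: Zhang and Zhou [ZZ, Theorem 1.2] proved, for all finite groups, that a block Morita equivalent over $k$ to the group algebra of a $p$-group is nilpotent.

\medskip

Our first result solves the problem for the focal subgroup, at every prime and under a weaker kind of equivalence.

\begin{thmA}
Let $B_1$ and $B_2$ be blocks over $k$ of $p$-solvable groups, with defect groups $D_1$ and $D_2$. If the $k$-algebras $B_1$ and $B_2$ are derived equivalent, then
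$$D_1/\foc(B_1)\cong D_2/\foc(B_2)\,.$$
In particular, $|\foc(B_1)|=|\foc(B_2)|$.
\end{thmA}

The hyperfocal quotient need not be abelian. For nilpotent blocks, recovering it as a group is the modular isomorphism problem, so the natural object to recover is its group algebra.

\begin{thmB}
Let $p\ge 5$, and let $B_1$ and $B_2$ be blocks over $k$ of $p$-solvable groups, with defect groups $D_1$ and $D_2$. If the $k$-algebras $B_1$ and $B_2$ are Morita equivalent, then
$$k[D_1/\hf(B_1)]\cong k[D_2/\hf(B_2)]\,.$$
In particular, $|\hf(B_1)|=|\hf(B_2)|$.
\end{thmB}

We do not know if Theorem B holds for $p=2$ or $p=3$, or if either theorem holds for all finite groups. The proofs do not use the classification of finite simple groups.

\medskip

The proof of Theorem A has some features in common with work of Navarro and Rizo [NR]. They study automorphisms that move the irreducible characters lying over a character $\lambda$ of a normal subgroup. They treat the whole fibre over $\lambda$ at once, make $\lambda$ central, and descend by means of a coprime section just above the Fitting subgroup. The members of the fibre are then compared through a Sylow subgroup and the Glauberman correspondence. Similar steps occur here with infinitesimal automorphisms in place of a finite group of automorphisms, although we need no theorem of [NR]. The outcome is that an infinitesimal automorphism moves all the simple modules over $\lambda$ by tensoring with one and the same linear character.

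Some debts should be recorded. Twisting a block by the characters of $D/\foc(B)$ goes back to Brou\'e and Puig [BP], and was studied by means of automorphisms in [L]. Derivations that do not preserve the radical appear in [LR], and [ZZ] tests derivations on the first radical layer by using transfer. Derivations alone detect only the rank of $D/\foc(B)$. To obtain the group we have to control automorphisms to all orders, and we do this in the graded algebra of Jennings and Quillen.

\section{Infinitesimal Actions}

Our notation for groups and characters is that of [Is] and [N]. Algebras and modules are finite-dimensional over $k$, and $\otimes$ means $\otimes_k$.

A {\bf test algebra} is a local $k$-algebra $R$, not necessarily commutative. We always write $\mm$ for its radical. Note that the group $1+\mm$ has $p$-power exponent. An {\bf $R$-motion} of an algebra $B$ is an algebra homomorphism $\sigma:B\to B\otimes R$ such that
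$$\sigma(b)-b\otimes 1\in B\otimes\mm\quad\text{for all }b\in B.$$
If $X$ is a $B$-module, then $X^\sigma$ is the $(B,R)$-bimodule $X\otimes R$ on which $b$ acts as $\sigma(b)$. Conjugating $\sigma$ by an element of $1+B\otimes\mm$ does not change the isomorphism type of $X^\sigma$. By the Wedderburn--Malcev theorem, we can conjugate $\sigma$ so that it is the identity on any given semisimple subalgebra of $B$. In particular, $\sigma$ fixes all central idempotents.

If $G$ is a finite group and $\chi:G\to 1+\mm$ is a homomorphism, then $g\mapsto g\otimes\chi(g)$ is an $R$-motion of $kG$. We write $X\otimes\chi$ for the corresponding bimodule.

\begin{lem}\label{lead}
Let $I$ be an ideal of $B$. Suppose that the graded algebra $\bigoplus_{n\ge0}I^n/I^{n+1}$ has no non-zero derivation of degree $-1$. Then $\sigma(I)\sbs I\otimes R$ for every $R$-motion $\sigma$ of $B$.
\end{lem}

\begin{proof}
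Let $\mathfrak c\sbs\mm$ be the smallest ideal of $R$ with $\sigma(I)\sbs I\otimes R+B\otimes\mathfrak c$, and suppose that $\mathfrak c\ne0$. Factoring out a hyperplane of $\mathfrak c$ that contains $\mm\mathfrak c+\mathfrak c\mm$, we may assume that $\mathfrak c=k\eta$, where $\mm\eta=\eta\mm=0$.

Let $a\in I^n$ with $n\ge1$. By multiplying out, we can write
$$\sigma(a)=u+a'\otimes\eta\,,\qquad u\in I^n\otimes R\,,\quad a'\in I^{n-1}.$$
For $n=0$, put $a'=0$. The element $a'$ is well defined modulo $I^n$, and it lies in $I^n$ if $a\in I^{n+1}$. Since $u$ is congruent to $a\otimes1$ modulo $B\otimes\mm$, we may take $(ab)'=a'b+ab'$. Hence $a\mapsto a'$ induces a derivation of degree $-1$ of the graded algebra. It is non-zero on $I/I^2$ by the choice of $\mathfrak c$, and this is a contradiction.
\end{proof}

\begin{lem}\label{commute}
Let $\sigma$ be an $R$-motion of $B$, where $R$ is commutative, and let $I$ be an ideal with $\sigma(I)\sbs I\otimes R$. If $E=I^n/I^{n+1}$ and $X$ is a $B/I$-module, then $E\otimes_BX^\sigma\cong(E\otimes_BX)^\sigma$.
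\end{lem}

\begin{proof}
Extend $\sigma$ to an $R$-algebra automorphism of $B\otimes R$. It induces an $R$-linear map $\sigma_E$ on $E\otimes R$, which is bijective because it is the identity modulo $\mm$. We have $\sigma_E(bvc)=\sigma(b)\sigma_E(v)\sigma(c)$ for $b,c\in B$ and $v\in E\otimes R$. Thus $v\otimes x\mapsto\sigma_E(v)\otimes x$ is the required isomorphism.
\end{proof}

When $R$ is commutative, let $t^\sigma_X:B\to R$ be the trace function of the $R$-free module $X^\sigma$. It is additive in $X$ on short exact sequences. Let $\mathcal O_B(R)$ be the set of all families $(t^\sigma_M)_M$, where $M$ runs over the simple $B$-modules and $\sigma$ is an $R$-motion of $B$. Then $\mathcal O_B$ is a functor on commutative test algebras. The next result rests on the known derived invariance of infinitesimal outer automorphisms (compare [Ke]).

\begin{thm}\label{derived}
If $B_1$ and $B_2$ are derived equivalent $k$-algebras, then the functors $\mathcal O_{B_1}$ and $\mathcal O_{B_2}$ are isomorphic.
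\end{thm}

\begin{proof}
By [R], there are mutually inverse derived equivalences given by bounded complexes of bimodules $X$ and $X^\vee$, whose terms are projective on either side. Here $X$ consists of $(B_2,B_1)$-bimodules.

Let $\sigma$ be an $R$-motion of $B_1$, and regard $B_1^\sigma$ as a $(B_1,B_1\otimes R)$-bimodule. The complex $X\otimes_{B_1}B_1^\sigma\otimes_{B_1}X^\vee$ has $R$-free terms, and modulo $\mm$ it is quasi-isomorphic to $B_2$. So its homology lies in degree zero, and is an $R$-free bimodule that reduces to $B_2$. By Nakayama's lemma, a lift of $1$ freely generates this bimodule as a right $B_2\otimes R$-module. It is therefore $B_2^{\sigma'}$ for some $R$-motion $\sigma'$ of $B_2$. Hence
$$(X\otimes_{B_1}M)^{\sigma'}\cong X\otimes_{B_1}M^\sigma$$
in the derived category of $B_2\otimes R$, for every simple $B_1$-module $M$.

For $b\in B_2$, let $\tau(b)\in B_1/[B_1,B_1]$ be the alternating sum of the Hattori--Stallings traces of $b$ on the terms of $X$, viewed as projective right $B_1$-modules. Write $[X\otimes_{B_1}M]=\sum_Nc_{MN}[N]$ in the Grothendieck group of $B_2$, with $N$ simple. Taking traces gives
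$$\sum_Nc_{MN}\,t^{\sigma'}_N=t^\sigma_M\circ\tau\,.$$
The matrix $(c_{MN})$ is invertible over $\mathbb Z$. So this formula defines a map $\mathcal O_{B_1}(R)\to\mathcal O_{B_2}(R)$ which is natural in $R$. The same construction with $X^\vee$ gives its inverse.
\end{proof}

\section{Auxiliary results}

If $L$ is a $p'$-group and $\theta\in\Irr(L)$, then $e_\theta$ denotes the corresponding central primitive idempotent of $kL$. We view linear characters of $L$ as having values in $k$.

\begin{hyp}\label{red}
The finite group $G$ is $p$-solvable, $Z=\OO_{p'}(G)$ is central in $G$, and $\lambda\in\Irr(Z)$. We write $e=e_\lambda$ and $B=kGe$.
\end{hyp}

In this situation $B$ is a block, a Sylow $p$-subgroup $D$ of $G$ is a defect group, and the fusion system of $B$ is that of $G$. Thus
$$D/\foc(B)\cong G/G'\OO^p(G)\quad\text{and}\quad D/\hf(B)\cong G/\OO^p(G)\,.$$
Also, $B$ has a simple module of dimension prime to $p$, because $1_D\times\lambda$ induces to a module of such a dimension.

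We need two standard forms of Fong reduction (see [Ku] and [HL, Theorem 5.1]).

\smallskip

(F1) Every block of a $p$-solvable group is Morita equivalent to a block as in Hypotheses \ref{red} with an isomorphic fusion system.

\smallskip

(F2) Let $T$ be $p$-solvable, and let $\theta\in\Irr(\OO_{p'}(T))$ be $T$-invariant. Then $kTe_\theta=S\otimes kT^*e^*$. Here $S=k\OO_{p'}(T)e_\theta$ is a matrix algebra, $kT^*e^*$ is as in Hypotheses \ref{red}, and $T^*/\OO_{p'}(T^*)=T/\OO_{p'}(T)$. For $t\in T$ we have $te_\theta=s\otimes t^*e^*$, where $s\in S$ and $t^*\in T^*$ has the same image as $t$ in this common quotient.

\smallskip

For the rest of the section, assume Hypotheses \ref{red}, let $V=\OO_p(G)$, and suppose that $G\ne V\times Z$. Let $L$ be a $p$-complement of $N=\OO_{p,p'}(G)$, and put
$$W=[V,L]\,,\qquad H=G/W\,,\qquad C=VZ/W\,.$$
Since $WL=\OO^p(N)$, both $WL$ and $W=WL\cap V$ are normal in $G$. We identify $L$ and $Z$ with their images in $H$. Then $L$ is normal in $H$ and centralizes $C$.

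\begin{lem}\label{faithful}
With this notation, the following hold.
\begin{enumerate}
\item $W=[W,L]\ne1$.
\item Every element of $H$ that acts trivially on $W/\Phi(W)$ lies in $C$.
\item Every $p$-element of $H$ that centralizes $L$ lies in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Hall--Higman lemma, $\CC_G(V)\sbs VZ$, and $N/VZ$ contains its centralizer in $G/VZ$. In particular $L>Z$. Now (c) is clear, and (a) follows by coprime action.

Let $X$ be the centralizer in $G$ of $W/\Phi(W)$. Then $X\cap L$ centralizes $W$, and hence also $V=W\CC_V(L)$. So $X\cap L=Z$, and $[X,N]\sbs X\cap N\sbs VZ$. It follows that $X\sbs N$, and thus $X\sbs VZ$.
\end{proof}

Let $J$ be the radical of $kW$, and let $A=\bigoplus_{n\ge 0}A_n$, where $A_n=J^n/J^{n+1}$. By [J] and [Q], $A$ is the restricted enveloping algebra of a graded restricted Lie algebra $\LL=\bigoplus_{n\ge1}\LL_n$, and it is generated by $A_1=\LL_1=k\otimes_{\mathbb F_p}W/\Phi(W)$. The group $H$ acts on $\LL$ and $A$ by conjugation, and we write this action as $a\mapsto g(a)$. For the ideal $I=J\,kG$ we have
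$$\Lambda=\bigoplus_{n\ge0}I^n/I^{n+1}=\bigoplus_{g\in H}Ag\,,\qquad ga=g(a)g\,.$$

We shall also filter $A$ by the number of factors taken from $\LL$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded algebra $\mathcal S$ is the symmetric algebra on $\LL$ modulo the $p$-th powers of the elements of $\LL$. The {\bf symbol} of $0\ne a\in A$ is its leading term in $\mathcal S$. The word ``degree'' always refers to the grading by the $A_n$, which $\mathcal S$ inherits.

\begin{lem}\label{top}
Let $g\in H-C$. Then there are a $p'$-subgroup $K$ of $H$ normalized by $g$, an integer $m\ge 1$, and a non-zero $K$-submodule $Y=[Y,K]$ of $\LL_m$, such that the following hold.
\begin{enumerate}
\item Either $K=\langle g_{p'}\rangle$ or $K=[K,g]$.
\item If $x\in Y$ and $y\in\LL_1$, then $[x,y]$ is fixed by $K$, and $[x,[x,y]]=0$.
\item $Y$ is spanned by elements $x$ such that $x^{[p]}=0$ and $g(x)\ne x$.
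\end{enumerate}
\end{lem}

\begin{proof}
If $g_{p'}\notin Z$, let $K=\langle g_{p'}\rangle$. Otherwise, let $K=[L,g]$. In the second case $g$ acts on $L$ and on $\LL$ as its $p$-part does. Then $K=[K,g]\ne1$ by Lemma \ref{faithful}(c) and coprime action, so $K$ is not contained in $Z$. In both cases, $K$ acts non-trivially on $\LL_1$ by Lemma \ref{faithful}(b).

Choose $m$ maximal such that $Y=[\LL_m,K]\ne0$. Then $Y=[Y,K]$, and $K$ centralizes $\LL_n$ for all $n>m$. In particular, $K$ fixes $z=[x,y]$. The map $x'\mapsto[x',z]$ is a $K$-homomorphism from $Y$ to the trivial module $\LL_{2m+1}$, so it is zero. This proves (b).

Let $\Sigma=\{g_{p'}\}$ in the first case, and $\Sigma=\{t^{-1}g^{-1}tg\mid t\in K\}$ in the second. Then $\Sigma$ generates $K$, so $Y=\sum_{s\in\Sigma}(s-1)Y$. Hence $Y$ is spanned by vectors $x\ne 0$ with $s(x)=\alpha x$ for some $s\in\Sigma$ and some $\alpha\ne1$. For such a vector, $s$ fixes $x^{[p]}\in\LL_{pm}$ and also multiplies it by $\alpha^p\ne1$. Thus $x^{[p]}=0$.

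Suppose that $g(x)=x$. In the first case $s$ is a power of $g$, which is absurd. In the second case, writing $s=t^{-1}g^{-1}tg$, we obtain $g^{-1}(t(x))=\alpha\,t(x)$. This is impossible because $g$ acts unipotently.
\end{proof}

Let $g\in H$. A {\bf $g$-derivation} is a linear map $d:A\to A$ such that $d(ab)=d(a)g(b)+a\,d(b)$. If $\delta$ is a derivation of $\Lambda$, and we write
$$\delta(a)=\sum_{g\in H}d_g(a)g\qquad(a\in A)\,,$$
then each $d_g$ is a $g$-derivation. With $g$ understood, we put
$$\bar x=x-g(x)\quad\text{and}\quad x*a=xa-a\,g(x)$$
for $x\in\LL$ and $a\in A$. Every $g$-derivation $d$ satisfies
\begin{equation}\label{cocycle}
d([x,y])=x*d(y)-y*d(x)\,,\qquad d(x^{[p]})=(x*{})^{p-1}d(x)\,.
\end{equation}
The second formula holds because $(u-v)^{p-1}=\sum_iu^iv^{p-1-i}$ for commuting operators in characteristic $p$. Since $\mathcal S$ is commutative, an equation $(x*{})^ja=0$ with $a\ne0$ implies that $\bar x^j$ annihilates the symbol of $a$.

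\begin{lem}\label{nil}
Let $d$ be a $g$-derivation, and let $x\in\LL_m$ with $x^{[p]}=0$ and $\bar x\ne0$. If $d$ has degree $-1$, then $d(x)=0$. If $d$ has degree $0$, then $d(x)\in k\bar x$.
\end{lem}

\begin{proof}
Suppose that $d(x)\ne0$. By (\ref{cocycle}), $\bar x^{p-1}$ annihilates the symbol of $d(x)$, so this symbol lies in $\bar x\mathcal S$. The ideal $\bar x\mathcal S$ is zero in degrees less than $m$, and its component of degree $m$ is $k\bar x$.
\end{proof}

\begin{thm}\label{stable}
Every $R$-motion $\sigma$ of $kG$ satisfies $\sigma(I)\sbs I\otimes R$.
\end{thm}

\begin{proof}
By Lemma \ref{lead}, it is enough to show that a derivation $\delta$ of $\Lambda$ of degree $-1$ is zero. Since $\delta$ vanishes on $kH$, it commutes with conjugation by $H$. Hence, for each $g\in H$, the restriction $\xi:\LL_1\to k$ of $d=d_g$ is invariant under $\CC_H(g)$. We must show that $\xi=0$. If $g\in C$, then $\xi$ is $L$-invariant, and we are done by Lemma \ref{faithful}(a).

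Suppose that $g\notin C$, and take $K$ and $Y$ from Lemma \ref{top}. By Lemma \ref{top}(c) and Lemma \ref{nil}, $d$ vanishes on $Y$. So (\ref{cocycle}) gives $d([x,y])=\xi(y)\bar x$ for $x\in Y$ and $y\in\LL_1$. Since $K$ fixes $[x,y]$, we deduce that
$$\xi(s(y))\,\overline{s(x)}=\xi(y)\,\bar x\quad\text{for all }s\in K.$$

Assume that $\xi\ne0$. Choosing $x$ with $\bar x\ne0$, we see that $\xi\circ s=\omega(s)\xi$ for some homomorphism $\omega:K\to k^\times$. Now $\xi\circ g=\xi$, so $\omega$ is trivial by Lemma \ref{top}(a). Then $\overline{s(x)}=\bar x$ for all $s\in K$ and $x\in Y$. This says that $g$ acts trivially on $[Y,K]=Y$, contrary to Lemma \ref{top}(c).
\end{proof}

Let $a_n:H\to k$ be the trace function of the module $A_n$. Let $\iota:H\to k$ be the characteristic function of the set $\{g\in H\mid g_{p'}\in Z\}$.

\begin{lem}\label{separate}
The function $\iota$ is a polynomial over $k$ in the functions $a_n$.
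\end{lem}

\begin{proof}
We have $a_n(g)=a_n(g_{p'})$, and $Z$ acts trivially on $A$. By interpolation, it suffices to show that for every $p'$-element $\ell\in H-Z$ there is some $n$ with $a_n(\ell)\ne a_n(1)$. Choose a homogeneous basis of $\LL$ consisting of eigenvectors for $\ell$, with degrees $m_i$ and eigenvalues $\alpha_i$. In $k[t]$ we have
$$\sum_na_n(\ell)t^n=\prod_i\,\sum_{j=0}^{p-1}(\alpha_it^{m_i})^j=\prod_i(1-\alpha_it^{m_i})^{p-1}.$$
Some $\alpha_i$ is different from $1$, by Lemma \ref{faithful}(b). So this polynomial vanishes at $t=1$ to a smaller order than the corresponding polynomial for the identity element.
\end{proof}

\section{The Glauberman Correspondence}

In this section $H$ is any $p$-solvable group. The first lemma is the usual iteration of the Clifford correspondence, stated for idempotents.

\begin{lem}\label{family}
There is a set $\EE$ of pairwise orthogonal idempotents of $kH$, with sum $1$ and permuted by $H$, with the following property. If $\epsilon\in\EE$ has stabilizer $T=H_\epsilon$, then $\OO_{p'}(H)\sbs T$, and $\epsilon=e_\theta$ for some $\theta\in\Irr(\OO_{p'}(T))$.
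\end{lem}

\begin{proof}
We use induction on $|H|$. Let $\nu$ run over representatives of the $H$-orbits on $\Irr(\OO_{p'}(H))$. If $\nu$ is invariant, we take $e_\nu$. Otherwise, consider the set given by induction for the stabilizer $H_\nu$. If $\epsilon$ is in this set and has stabilizer $T$ in $H_\nu$, then $\OO_{p'}(H)\sbs\OO_{p'}(T)$. So $e_\nu$ is central in $k\OO_{p'}(T)$, and $\epsilon e_\nu$ is $0$ or $\epsilon$. We take those $\epsilon$ with $\epsilon e_\nu=\epsilon$, together with their $H$-conjugates. The stabilizer in $H$ of such an $\epsilon$ is contained in $H_\nu$, and so it is $T$.
\end{proof}

By orthogonality, $\epsilon\,kH\epsilon=kH_\epsilon\,\epsilon$ for $\epsilon\in\EE$. If $M$ is a simple $kH$-module and $\epsilon M\ne0$, then $\epsilon M$ is a simple $kH_\epsilon$-module that induces to $M$.

Now let $Z$ be a central $p'$-subgroup of $H$, and let $\lambda\in\Irr(Z)$. Define a class function $\Psi$ on $H$ by
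$$\Psi(g)=\lambda(g_{p'})\ \text{ if }g_{p'}\in Z\,,\qquad\Psi(g)=0\ \text{ otherwise,}$$
and extend it linearly to $kH$. For a $p$-element $x\in H$, let $\EE_x$ be the set of those $\epsilon\in\EE$ that are fixed by $x$ and satisfy $\epsilon e_\lambda=\epsilon$. The Glauberman correspondence allows us to separate the members of $\EE_x$ inside $\CC_H(x)$.

\begin{lem}\label{glau}
Let $x\in H$ be a $p$-element, and let $c_\epsilon$, for $\epsilon\in\EE_x$, be elements of a $k$-vector space. Suppose that
$$\sum_{\epsilon\in\EE_x}\Psi(x\ell\epsilon)\,c_\epsilon=0$$
for every $p'$-element $\ell\in\CC_H(x)$. Then $c_\epsilon=0$ for all $\epsilon\in\EE_x$.
\end{lem}

\begin{proof}
Let $\Br$ be the Brauer homomorphism from the algebra of $x$-fixed elements of $kH$ onto $k\CC_H(x)$. The function $h\mapsto\Psi(xh)$ is constant on the orbits of $\langle x\rangle$ acting by conjugation. Hence $\Psi(xa)=\Psi(x\,\Br(a))$ whenever $a$ is fixed by $x$.

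Fix $\epsilon_0=e_\theta\in\EE_x$, where $\theta\in\Irr(K)$ and $K=\OO_{p'}(H_{\epsilon_0})$. Let $\epsilon^*=\Br(\epsilon_0)\in k\CC_K(x)$. This is the idempotent of the $\langle x\rangle$-Glauberman correspondent of $\theta$. It is a linear combination of $p'$-elements of $\CC_H(x)$, so the hypothesis gives
$$0=\sum_{\epsilon}\Psi(x\epsilon^*\epsilon)\,c_\epsilon=\sum_\epsilon\Psi(x\,\Br(\epsilon_0\epsilon))\,c_\epsilon=\Psi(x\epsilon^*)\,c_{\epsilon_0}\,.$$
The coefficient of $z\in Z$ in $\epsilon^*$ is $\theta(1)^2\lambda(z)^{-1}/|K|$. Therefore $\Psi(x\epsilon^*)=|Z|\theta(1)^2/|K|$, which is non-zero in $k$.
\end{proof}

\section{Theorem A}

We can now describe how a motion acts on the simple modules over $\lambda$.

\begin{thm}\label{main}
Assume Hypotheses \ref{red}. Let $\sigma$ be an $R$-motion of $B$, where $R$ is commutative. Then there is a homomorphism $\chi:G\to1+\mm$ such that $M^\sigma\cong M\otimes\chi$ for every simple $B$-module $M$.
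\end{thm}

\begin{proof}
The proof is by induction on $|G|_p$. If $G=\OO_p(G)\times Z$, then $B$ has a unique simple module, of dimension one, and the result is clear. So we may use the notation of Section 3.

\smallskip\noindent
{\sl Step 1. The motion $\sigma$ induces a motion of $kH$.}
\smallskip

Extend $\sigma$ to $kG$ by the identity on $kG(1-e)$. By Theorem \ref{stable}, it induces a motion of $kG/I=kH$, which we also call $\sigma$. The simple $B$-modules are the simple $kHe$-modules. From now on, $\EE$ denotes the set of idempotents $\epsilon$ of Lemma \ref{family} that satisfy $\epsilon e=\epsilon$. Their sum is $e$.

\smallskip\noindent
{\sl Step 2. There are homomorphisms $\chi_\epsilon:H_\epsilon\to1+\mm$, for $\epsilon\in\EE$, such that
$$M^\sigma\cong\Ind_{H_\epsilon}^H(\epsilon M\otimes\chi_\epsilon)$$
whenever $M$ is simple and $\epsilon M\ne0$. They are compatible with conjugation by $H$.}
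\smallskip

Fix $\epsilon$, let $T=H_\epsilon$, and write $kT\epsilon=S\otimes kT^*e^*$ as in (F2). After conjugating $\sigma$, we may assume that it fixes every member of $\EE$ and is the identity on $S$. Then $\sigma$ restricts to a motion of $kT\epsilon$, and $M^\sigma$ is induced from $(\epsilon M)^\sigma$. Also, $\sigma$ restricts to a motion of the centralizer $kT^*e^*$ of $S$.

Since $W\ne1$, we have $|T^*|_p<|G|_p$. The inductive hypothesis gives a homomorphism $T^*\to1+\mm$. It is trivial on $\OO_{p'}(T^*)$, so it defines a homomorphism $\chi_\epsilon$ on $T$. By (F2), we have $(\epsilon M)^\sigma\cong\epsilon M\otimes\chi_\epsilon$. We do this for one $\epsilon$ in each $H$-orbit, and define the other $\chi_\epsilon$ by conjugation.

\smallskip

Let $\mathcal C$ be the $k$-span of the trace functions $\tr_M$ of the simple $kHe$-modules. These functions are linearly independent, so we can define a $k$-linear map $\TT$ from $\mathcal C$ to the $R$-valued class functions on $H$ by $\TT(\tr_M)=t^\sigma_M$. By additivity, $\TT(\tr_X)=t^\sigma_X$ for every $kHe$-module $X$. Let $\Psi$ be as in Section 4.

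\smallskip\noindent
{\sl Step 3. We have $\Psi\in\mathcal C$, and $\TT(\Psi)$ vanishes at every $g\in H$ with $g_{p'}\notin Z$.}
\smallskip

For a $kHe$-module $X$, we have $(I^n/I^{n+1})\otimes_{kG}X\cong A_n\otimes X$ with the diagonal action, and likewise for $X^\sigma$. So Lemma \ref{commute} gives $(A_n\otimes X)^\sigma\cong A_n\otimes X^\sigma$. Thus $a_n\mathcal C\sbs\mathcal C$, and $\TT(a_nf)=a_n\TT(f)$ for $f\in\mathcal C$. By Lemma \ref{separate}, the same is true with $\iota$ in place of $a_n$.

Let $M_0$ be a simple $B$-module of dimension prime to $p$. Then $\Psi=\iota\,\tr_{M_0}/\dim M_0$ lies in $\mathcal C$, and $\TT(\Psi)=\TT(\iota\Psi)=\iota\,\TT(\Psi)$.

\smallskip\noindent
{\sl Step 4. Let $F=\TT(\Psi)$. If $x\in H$ is a $p$-element and $\epsilon\in\EE_x$, then $\chi_\epsilon(x)=F(x)$.}
\smallskip

Let $\ell\in\CC_H(x)$ be a $p'$-element, and let $M$ be simple. Only the summands $\epsilon M$ with $\epsilon$ fixed by $x\ell$ contribute to the trace of $x\ell$. For these we have $\chi_\epsilon(x\ell)=\chi_\epsilon(x)$, while $\tr_M(x\ell\epsilon)=0$ for all the other $\epsilon$. By Step 2 and linearity, every $f\in\mathcal C$ satisfies
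$$f(x\ell)=\sum_{\epsilon\in\EE_x}f(x\ell\epsilon)\quad\text{and}\quad\TT(f)(x\ell)=\sum_{\epsilon\in\EE_x}f(x\ell\epsilon)\,\chi_\epsilon(x)\,.$$

Next, we claim that $F(x\ell)=\Psi(x\ell)F(x)$. If $\ell\notin Z$, then both sides are zero by Step 3. If $\ell\in Z$, the claim holds because $\ell$ acts on every $M^\sigma$ as the scalar $\lambda(\ell)$. Taking $f=\Psi$ above, we conclude that
$$\sum_{\epsilon\in\EE_x}\Psi(x\ell\epsilon)\,\bigl(\chi_\epsilon(x)-F(x)\bigr)=0\,.$$
This holds for every $\ell$, and Lemma \ref{glau} applies.

\smallskip\noindent
{\sl Step 5. Conclusion.}
\smallskip

Choose $\epsilon_0\in\EE$ with $\epsilon_0M_0\ne0$. Since $p$ does not divide $\dim M_0$, the stabilizer of $\epsilon_0$ contains a Sylow $p$-subgroup $P$ of $H$. By Step 4, the restriction of $F$ to $P$ is a homomorphism into the abelian group $1+\mm$. Since $F$ is a class function on $H$, the focal subgroup theorem shows that this homomorphism extends to a homomorphism $\chi:H\to1+\mm$. Then $\chi$ and $F$ agree on all $p$-elements.

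For each $\epsilon\in\EE$, the homomorphisms $\chi$ and $\chi_\epsilon$ agree on the $p$-elements of $H_\epsilon$ by Step 4, and both are trivial on $p'$-elements. So $\chi_\epsilon$ is the restriction of $\chi$. By Step 2, we obtain $M^\sigma\cong M\otimes\chi$.
\end{proof}

The following is Theorem A.

\begin{cor}
Let $B_1$ and $B_2$ be derived equivalent blocks over $k$ of $p$-solvable groups, with defect groups $D_1$ and $D_2$. Then $D_1/\foc(B_1)\cong D_2/\foc(B_2)$ and $|\foc(B_1)|=|\foc(B_2)|$.
\end{cor}

\begin{proof}
Let $B$ be as in Hypotheses \ref{red}, let $\Gamma=G/G'\OO^p(G)$, and let $R$ be a commutative test algebra. Each homomorphism $\chi:\Gamma\to1+\mm$ defines a motion of $B$, whose family of traces is $(\chi\,\tr_M)_M$. By Theorem \ref{main}, every element of $\mathcal O_B(R)$ has this form. The family determines $\chi$, because $\tr_{M_0}(x)=\dim M_0\ne0$ in $k$ for every $p$-element $x$, where $M_0$ is simple of dimension prime to $p$. Hence
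$$\mathcal O_B(R)\cong{\rm Hom}(\Gamma,1+\mm)={\rm Hom}_{k\text{-alg}}(k\Gamma,R)\,,$$
naturally in $R$. That is, the test algebra $k\Gamma$ represents $\mathcal O_B$.

Now write $\Gamma_i=D_i/\foc(B_i)$. By (F1), Theorem \ref{derived} and Yoneda's lemma, we have $k\Gamma_1\cong k\Gamma_2$. The $p^n$-th powers in $k\Gamma_i$ span a space of dimension $|\Gamma_i^{p^n}|$, and these numbers determine the abelian $p$-group $\Gamma_i$. So $\Gamma_1\cong\Gamma_2$. Finally, $|D_i|$ is the largest elementary divisor of the Cartan matrix of $B_i$, which is a derived invariant.
\end{proof}

\section{Theorem B}

To detect the hyperfocal quotient we need non-commutative test algebras, and then traces lose too much information. We replace them by a study of the derivations of degree zero. We keep the notation of Section 3. The next lemma is the only place where we use that $p\ge5$.

\begin{lem}\label{zero}
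Suppose that $p\ge5$, and let $g\in H-C$. If $d$ is a $g$-derivation of degree $0$, then there is $c\in k$ such that $d(a)=c(a-g(a))$ for all $a\in A$.
\end{lem}

\begin{proof}
Take $Y$ from Lemma \ref{top}, and choose $x\in Y$ with $x^{[p]}=0$ and $\bar x\ne0$. By Lemma \ref{nil}, $d(x)=c\bar x$ for some $c\in k$. The map $a\mapsto c(a-g(a))$ is a $g$-derivation. Subtracting it, we may assume that $d(x)=0$, and we must show that $d=0$.

Let $y\in\LL_1$. By Lemma \ref{top}(b) and (\ref{cocycle}),
$$0=d([x,[x,y]])=x*(x*d(y))\,.$$
Since $d(y)\in\LL_1$, this gives $\bar x^2d(y)=0$ in $\mathcal S$. As $p>3$, a product of three non-zero linear elements of $\mathcal S$ is non-zero. So $d$ vanishes on $\LL_1$, which generates $A$.
\end{proof}

\begin{thm}\label{noncomm}
Assume Hypotheses \ref{red}, with $p\ge5$. Let $\sigma$ be an $R$-motion of $B$, where $R$ is any test algebra. Then there is a homomorphism $\chi:G\to1+\mm$ such that $M^\sigma\cong M\otimes\chi$ for every simple $B$-module $M$.
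\end{thm}

\begin{proof}
As before, we may assume that $G\ne V\times Z$, and we extend $\sigma$ to $kG$. By Theorem \ref{stable}, we have $\sigma(I^n)\sbs I^n\otimes R$ for all $n$. So $\sigma$ induces a degree-preserving motion of $\Lambda$, which we also call $\sigma$. For a coset $t\in H/C$, let $\Lambda_t=\bigoplus_{g\in t}Ag$. We claim that, after conjugating by an element of $1+kH\otimes\mm$, we have
$$\sigma(\Lambda_t)\sbs\Lambda_t\otimes R\quad\text{for all }t\in H/C.$$

We use induction on $\dim R$, the case $R=k$ being trivial. Choose $0\ne\eta\in\mm$ with $\mm\eta=\eta\mm=0$. We may assume that the inclusions hold modulo $k\eta$. For $b\in\Lambda_t$, write
$$\sigma(b)=\sigma_0(b)+\delta(b)\otimes\eta\,,\qquad\sigma_0(b)\in\Lambda_t\otimes R\,,\quad\delta(b)\in\bigoplus_{s\ne t}\Lambda_s\,.$$
Comparing components in $\sigma(bb')=\sigma(b)\sigma(b')$, we see that $\delta$ is a derivation of $\Lambda$ of degree $0$. Its components $d_g$ are zero for $g\in C$. By Lemma \ref{zero}, there is $w\in kH$, supported outside $C$, such that $\delta(a)=aw-wa$ for all $a\in A$.

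Let $\delta'(b)=\delta(b)-(bw-wb)$ for $b\in\Lambda$. This is a derivation that vanishes on $A$. For $h\in H$, we can write $\delta'(h)=vh$, where $v\in kH$ is supported outside $C$. Applying $\delta'$ to $ha=h(a)h$ shows that $v$ commutes with $A$. So every element in the support of $v$ acts trivially on $A$, and $v=0$ by Lemma \ref{faithful}(b). Thus $\delta'=0$, and
$$(1+w\otimes\eta)\,\sigma(b)\,(1-w\otimes\eta)=\sigma_0(b)\,.$$
This proves the claim.

In degree zero, we now have $\sigma(h)\in(kC)h\otimes R$ for all $h\in H$. The group $C$ is the direct product of $Z$ and a normal $p$-subgroup of $H$. So it acts on all the simple $B$-modules by the same scalars. Hence there is $\chi(h)\in1+\mm$ such that $h$ acts on every $M^\sigma$ as $h\otimes\chi(h)$. Since $M^\sigma$ is a module, $\chi$ is a homomorphism.
\end{proof}

Finally, we deduce Theorem B.

\begin{cor}
Let $p\ge5$, and let $B_1$ and $B_2$ be Morita equivalent blocks over $k$ of $p$-solvable groups, with defect groups $D_1$ and $D_2$. Then $k[D_1/\hf(B_1)]\cong k[D_2/\hf(B_2)]$ and $|\hf(B_1)|=|\hf(B_2)|$.
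\end{cor}

\begin{proof}
For any algebra $B$ and any simple $B$-module $M$, let $\mathfrak a_M$ be the intersection of the annihilators in $B$ of all the modules $M^\sigma$, for all test algebras and all motions. Let $Q(M)$ be the basic algebra of $B/\mathfrak a_M$.

We first check that the collection of algebras $Q(M)$ is a Morita invariant of $B$. Choose a semisimple complement $S$ to the radical of $B$, and an idempotent $f\in S$ such that $fBf$ is a basic algebra of $B$. Up to conjugation, the motions of $B$ are the identity on $S$, and those of $fBf$ are the identity on $fSf$. The former restrict to the latter. Conversely, the latter extend entry by entry when $B$ is written as an algebra of block matrices with entries in $fBf$. Since $(fM)^\sigma=f(M^\sigma)$, we get $\mathfrak a_{fM}=f\mathfrak a_Mf$, and so $Q(fM)\cong Q(M)$.

Now let $B$ be as in Hypotheses \ref{red}, and let $\Gamma=G/\OO^p(G)$. If $M$ affords the representation $\rho$, consider the homomorphism
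$$\psi_M:B\to\End(M)\otimes k\Gamma\,,\qquad ge\mapsto\rho(g)\otimes g\OO^p(G)\,.$$
Every homomorphism $G\to1+\mm$ factors through $\Gamma$. So Theorem \ref{noncomm} gives $\ker\psi_M\sbs\mathfrak a_M$. The natural map $G\to\Gamma$ defines a $k\Gamma$-motion of $B$, and this gives the opposite inclusion. Thus $B/\mathfrak a_M\cong\psi_M(B)$.

This algebra acts faithfully on $M\otimes k\Gamma$, all of whose composition factors are isomorphic to $M$. So it is a full matrix algebra of degree $\dim M$ over $Q(M)$. It follows that $\dim Q(M)\le|\Gamma|$. Equality holds exactly when $\psi_M$ is onto, and in that case $Q(M)\cong k\Gamma$.

If $p$ does not divide $\dim M$, then $M$ restricts irreducibly to $\OO^p(G)$, by Clifford's theorem and Green's theorem [N, Theorem 8.11]. Then $\psi_M(B)$ contains $\End(M)\otimes1$, and hence $\psi_M$ is onto. We conclude that $k\Gamma$ is, up to isomorphism, the unique algebra of largest dimension among the $Q(M)$. So it depends only on the Morita equivalence class of $B$. The result follows from (F1) and the equality $|D_1|=|D_2|$.
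\end{proof}

\end{document}
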